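# A short proof of the tip multifractal spectrum of SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson Viklund and Lawler computed the almost sure multifractal spectrum at the tip of a chordal $\mathrm{SLE}_\kappa$ curve. We give a short, self-contained proof of their full theorem for every $\kappa>0$. It uses one martingale and a branching construction in which errors of size $e^{O(\sqrt n)}$ at the $n$-th step are harmless. The proof also shows that the spectrum holds for all exponents simultaneously, and that the two extreme exponents are attained.

## 1. Introduction

Fix $\kappa>0$ and put $a=2/\kappa$. Let $V$ be a standard Brownian motion with filtration $(\mathcal F_t)$. Chordal $\mathrm{SLE}_\kappa$ is the family of conformal maps $g_t:H_t\to\mathbb H$ solving $\partial_tg_t=a/(g_t-V_t)$ with $g_0(z)=z$. Put
$$f_t(z)=g_t^{-1}(z+V_t),\qquad \gamma(t)=\lim_{y\downarrow0}f_t(iy),$$
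$$b_t(y)=\frac{\log|f_t'(iy)|}{\log(1/y)},\qquad v_t(y)=\int_0^y|f_t'(iu)|\,du .$$
Our $f_t$ is the $\hat f_t$ of [JL2]. As in that paper, define the following subsets of $(0,2]$, with limits taken as $y\downarrow0$:
$$\Theta_\beta=\{t:\lim b_t(y)=\beta\},\qquad \overline\Theta_\beta=\{t:\limsup b_t(y)\ge\beta\},$$
$$\underline\Theta_\beta=\{t:\liminf b_t(y)\le\beta\},\qquad \underline\Theta^*_\beta=\Big\{t:\liminf\frac{\log v_t(y)}{\log(1/y)}\le\beta-1\Big\}.$$
For $\beta>-1$ let
$$\rho(\beta)=\frac{(4+(4+\kappa)\beta)^2}{8\kappa(1+\beta)},\qquad \hat d_\beta=\frac{2-\rho(\beta)}2,\qquad d_\beta=\frac{2-\rho(\beta)}{1-\beta},$$
and set
$$\beta_\pm=-1+\frac{\kappa}{12+\kappa\mp4\sqrt{8+\kappa}},\qquad \beta_\#=-\frac4{4+\kappa},\qquad \beta_*=\frac{\kappa}{\max\{4,\kappa-4\}}-1 .$$
Then $\{\rho\le2\}=[\beta_-,\beta_+]\subset(-1,1]$, and $\beta_+=1$ only if $\kappa=8$. In that case $\beta_*=1$ and $d_\beta=(7+9\beta)/(4+4\beta)$, so we put $d_1=2$. We write $\dim$ for Hausdorff dimension.

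**Theorem.** *Almost surely, the following hold for all $\beta\in[-1,1]$.*

**(a)** *If $\beta_-\le\beta\le\beta_+$, then $\Theta_\beta\neq\emptyset$, $\dim\Theta_\beta=\hat d_\beta$ and $\dim\gamma(\Theta_\beta)=d_\beta$.*

**(b)** *If $\beta_\#\le\beta\le\beta_+$, then $\dim\overline\Theta_\beta=\hat d_\beta$. If $\beta_*\le\beta\le\beta_+$, then $\dim\gamma(\overline\Theta_\beta)=d_\beta$.*

**(c)** *If $\beta_-\le\beta\le\beta_\#$, then $\dim\underline\Theta_\beta=\hat d_\beta$. If $\beta_-\le\beta\le\beta_*$, then $\dim\gamma(\underline\Theta^*_\beta)=d_\beta$.*

**(d)** *If $\beta>\beta_+$, then $\overline\Theta_\beta=\emptyset$. If $\beta<\beta_-$, then $\underline\Theta_\beta=\emptyset$.*

### Previous work

For each fixed $\beta$, and without the nonemptiness claim at the endpoints, this is the main theorem of Johansson Viklund and Lawler [JL2, Theorem 3.1]. It extends Beffara's theorem on the dimension of the curve [B], which Lawler reproved using the reverse flow [L]. The bulk spectrum was later obtained in [GMS]. I know of no proof of the full tip theorem other than the original one.

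That proof imports two estimates, both obtained by analysing a time-changed diffusion. The first is an up-to-constants upper bound on moments of $|f_t'|$, from [JL1]. The second is a matching lower bound on an event that controls the flow at every intermediate scale, from [L]. These lead to a two-point correlation estimate, and a zero–one argument completes the proof.

### What is new

The proof below needs neither of those estimates, no two-point estimate for the derivatives, and no zero–one law.

* The upper bounds come directly from the fact that an exponential martingale has mean one (§3).
* The lower bounds use only a crude estimate at a single scale. It follows from Doob's inequality and a pathwise identity (§4).
* Composing maps turns this estimate into a Cantor set. Whether an interval is kept is decided before that interval begins, so the fluctuations in the number of kept intervals are orthogonal (§5).

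The conclusion is also slightly stronger. It shows that there is no exceptional $\beta$ in (a), a question left open in [JL2, §3.2], and that $\Theta_{\beta_\pm}\ne\emptyset$.

Several ingredients are borrowed. The reverse flow and its martingales go back to [RS], and the identities (5) are from [S, DS]. Tilting by these martingales, exploiting independent increments, and separating points by Koebe's theorem all appear in [L, JL2]. Growing scale ratios are familiar from thick points [DPRZ]. Generation-dependent parameters are used in [AB] to treat all exponents of a branching random walk at once.

### Results used

We use basic stochastic calculus, Lévy's modulus of continuity, and the classical theorems of Koebe and Bieberbach. We also use Frostman's criterion: a compact set carrying a nonzero finite measure $\nu$ with $\iint|x-x'|^{-p}\,d\nu\,d\nu<\infty$ has dimension at least $p$.

The only theorem about SLE that we quote is the existence and transience of the trace ([RS, Theorems 5.1 and 7.1]; the case $\kappa=8$ rests on [LSW]):

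> Almost surely, $\gamma$ exists and is continuous, $H_t$ is the unbounded component of $\mathbb H\setminus\gamma[0,t]$ for all $t$, and $|\gamma(t)|\to\infty$.

The probability that $0\in\gamma[T,\infty)$ does not depend on $T>0$, by scaling, and it tends to $0$ as $T\to\infty$. So almost surely $\gamma(t)\neq0$ for all $t>0$.

## 2. Preliminaries

### Parameters

For $r\in\mathbb R$ put $\zeta=r-\kappa r^2/8$ and $\lambda=\zeta+\kappa r/4$. Set $\rho(b)=\infty$ for $b\le-1$. Maximising a quadratic gives
$$\rho(b)=\sup_{r}(\zeta+b\lambda),\quad\text{attained for } b>-1\text{ at } r(b)=1+\frac4\kappa-\frac1{1+b}.\tag{1}$$
Thus $\rho$ is convex, with minimum $0$ at $\beta_\#$, and $\rho'(b)=\lambda$ at $r=r(b)$. Consequently
$$(1-b)^2\,\partial_bd_b=2-\lambda-\zeta=\tfrac\kappa4(1-r)\big(\tfrac8\kappa-r\big),\qquad r=r(b).$$
Here $r(b)$ is increasing, $r(\beta_*)=\min\{1,8/\kappa\}$, and $r(1)$ is the midpoint of $1$ and $8/\kappa$. So on $[\beta_-,\beta_+]$, the continuous functions $\hat d$ and $d$ increase up to $\beta_\#$ and $\beta_*$ respectively, and decrease afterwards.

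### Distortion

Let $h(z,w)$ be the hyperbolic distance for the metric $|dz|/\operatorname{Im}z$, so that $|\log(\operatorname{Im}w/\operatorname{Im}z)|\le h(z,w)$. Let $f$ be univalent on $\mathbb H$, and write $h=h(z,w)$ and $R=|f'(z)|\operatorname{Im}z$. Then
$$\Big|\log\frac{|f'(w)|}{|f'(z)|}\Big|\le4h,\qquad |f(w)-f(z)|\le he^{5h}R,\qquad \operatorname{dist}\big(f(z),\mathbb C\setminus f(\mathbb H)\big)\ge \frac R4.\tag{2}$$
The first two bounds follow by integrating Bieberbach's inequality $|f''/f'|\le4/\operatorname{Im}z$ along a geodesic. The third is Koebe's one-quarter theorem.

### The flow

For $s\le t$ let $F_{s,t}=g_s\circ f_t-V_s$. This is a univalent map of $\mathbb H$ into itself, and
$$f_t=f_s\circ F_{s,t},\qquad F_{0,t}=f_t .$$
Fix $t$ and $z$. Put $Z_u=F_{t-u,t}(z)$, $D_u=|F_{t-u,t}'(z)|$ and $W_u=V_t-V_{t-u}$. Then $W$ is a Brownian motion, and Loewner's equation gives
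$$Z_u=z+W_u-\int_0^u\frac{a\,dx}{Z_x},\qquad \log D_u=\operatorname{Re}\int_0^u\frac{a\,dx}{Z_x^2}.\tag{3}$$
Hence $F_{s,t}$ depends only on the increments of $V$ in $[s,t]$. By Brownian scaling,
$$z\mapsto F_{s,t}(yz)/y\quad\text{has the law of}\quad f_{(t-s)/y^2}.\tag{4}$$

**Lemma 1.** *Almost surely, as $y\to0$, uniformly over $0\le s\le t\le2$ with $t-s\le(y/\log y)^2$,*
$$|f_s'(iy)|\sim|f_t'(iy)|,\qquad |f_s(iy)-f_t(iy)|=o\big(y|f_t'(iy)|\big).$$

*Proof.* Lévy's modulus gives $V_t-V_s=o(y)$. In (3) with $z=iy$ we have $|Z_u|\ge\operatorname{Im}Z_u\ge y$. So $F_{s,t}(iy)=iy+o(y)$ and $|F_{s,t}'(iy)|\to1$. Now apply (2) to $f_s$ in the identity $f_t=f_s\circ F_{s,t}$. ∎

### The martingale

From now on let $Z,D$ solve (3) with $z=i$, for a Brownian motion $W$ on $[0,\infty)$. For each $T$, the pair $(Z_T,D_T)$ has the law of $(f_T(i),|f_T'(i)|)$. Put
$$Y=\operatorname{Im}Z,\qquad\theta=\arg Z,\qquad N_t=\int_0^t\operatorname{Re}(1/Z_u)\,dW_u .$$
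Equation (3) and Itô's formula give
$$d\log Y=\frac{a\,dt}{|Z|^2},\qquad d\log D=\cos2\theta\;d\log Y,\qquad d\log|Z|=dN-\big(1+\tfrac\kappa4\big)\,d\log D .$$
Also $d\langle N\rangle=\cos^2\theta\,|Z|^{-2}dt$. Therefore
$$N=\log|Z|+\big(1+\tfrac\kappa4\big)\log D,\qquad\langle N\rangle=\tfrac\kappa4\log(YD).\tag{5}$$
Since $|Z|\ge Y\ge1$, the integrand of $N$ is bounded. So for every real $r$,
$$M=\exp\big(rN-\tfrac{r^2}2\langle N\rangle\big)=|Z|^r\,Y^{-\kappa r^2/8}D^\lambda\tag{6}$$
is a martingale with mean one. As $Y\le|Z|$, we have $M\ge|Z|^\zeta D^\lambda$. By (4),
$$\mathbb E\big[|f_s(iy)|^\zeta\,|f_s'(iy)|^\lambda\big]\le y^\zeta\qquad(s\ge0,\ y>0,\ r\in\mathbb R).\tag{7}$$

## 3. Upper bounds

In this section $y=e^{-n}$, where $n\to\infty$ through the integers. Let $\Lambda(t)$ be the set of limit points of the sequence $b_t(e^{-n})$. By (2), this sequence is bounded and has the same upper and lower limits as the function $b_t$ at $0$.

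Let $\Lambda^*(t)\subset\Lambda(t)$ be the set of $b$ such that, along some subsequence, both
$$b_t(y)\to b\qquad\text{and}\qquad v_t(y)\le y^{1-b+o(1)} .$$

**Proposition 2.** *Almost surely, $\Lambda(t)\subset[\beta_-,\beta_+]$ for all $t\in(0,2]$, and for every nonempty $A\subset[\beta_-,\beta_+]$,*
$$\dim\{t\in(0,2]:\Lambda(t)\cap A\ne\emptyset\}\le\sup_A\hat d,\qquad \dim\gamma\big(\{t\in(0,2]:\Lambda^*(t)\cap A\neq\emptyset\}\big)\le\sup_Ad .$$

*Proof.* Let $S_n$ be the set of $s\in(y/n)^2\mathbb Z\cap[0,2]$ with $1/n\le|f_s(iy)|\le n$. By (7), Markov's inequality and Borel–Cantelli, almost surely for every rational $r$,
$$\sum_{s\in S_n}|f_s'(iy)|^\lambda\le e^{(2-\zeta+o(1))n}.$$
The rest of the argument is deterministic.

Let $b$ and $q$ be real numbers with $q>2-\rho(b)$. By (1), some rational $r$ satisfies $2-\zeta-b\lambda<q$. So for every small $\varepsilon>0$, with $U=(b-\varepsilon,b+\varepsilon)$, the set
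$$S_n(U)=\{s\in S_n:b_s(y)\in U\}$$
has at most $e^{qn}$ elements for all large $n$.

Given $t\in(0,2]$, let $s=s_n$ be the largest point of $(y/n)^2\mathbb Z$ not exceeding $t$. Since $0\notin H_t$, (2) gives $y|f_t'(iy)|\le4|f_t(iy)|$. Lemma 1 then shows that $f_s(iy)\to\gamma(t)\ne0$ and $b_s(y)-b_t(y)\to0$. In particular $s\in S_n$ for large $n$. Hence, if $\Lambda(t)$ meets $U$, then $s\in S_n(U)$ for infinitely many $n$. This has three consequences.

* If $\rho(b)>2$, we may take $q<0$. Then $S_n(U)$ is eventually empty, so $b$ lies in no $\Lambda(t)$.
* Suppose $\rho(b)\le2$. Each $t$ for which $\Lambda(t)$ meets $U$ lies within $e^{-2n}$ of $S_n(U)$ infinitely often. These $t$ form a set of dimension at most $q/2$.
* Suppose also that $b+\varepsilon<1$. If $\Lambda^*(t)$ meets $U$, then infinitely often $s\in S_n(U)$ and
$$|\gamma(t)-f_s(iy)|\le v_t(y)+o\big(y|f_t'(iy)|\big)\le y^{1-b-\varepsilon}.$$
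These points $\gamma(t)$ form a set of dimension at most $q/(1-b-\varepsilon)$.

For each $b\in A$, we can choose $q$ and $U$ so that these bounds are as close as we like to $\hat d_b$ and, if $b<1$, to $d_b$. Countably many of the intervals $U$ cover $A$. This proves both inequalities, except for the second when $1\in A$. In that case $\kappa=8$ and $d_1=2$, so it is trivial. ∎

**Lemma 3.**

(i) *If $\bar b=\max\Lambda(t)<1$, then $\bar b\in\Lambda^*(t)$ and $t\in\underline\Theta^*_{\bar b}$.*

(ii) *If $t\in\underline\Theta_\beta^*$ and $\beta<b<1$, then $\Lambda^*(t)$ contains a number $\le b$.*

*Proof.* For (i), integrate the bound $|f_t'(iu)|\le u^{-\bar b+o(1)}$.

For (ii), put $x_n=y^{b-1}v_t(y)\in(0,\infty)$. Since $v_t$ is monotone, the hypothesis gives $\liminf x_n=0$. So $x_n\le\min\{1,x_{n-1}\}$ for infinitely many $n$. For these $n$, (2) gives
$$e^{1-b}v_t(y)\le v_t(ey)\le v_t(y)+Cy|f_t'(iy)| .$$
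By (2), we also have $y|f_t'(iy)|\le Cv_t(y)$ for every $n$. Thus $y|f_t'(iy)|\asymp v_t(y)\le y^{1-b}$ along a subsequence. Any limit point of $b_t(y)$ along it lies in $\Lambda^*(t)$ and is at most $b$. ∎

**Proof of (d) and of the upper bounds in (a)–(c).** Part (d) is the first claim of Proposition 2. For the rest we use the monotonicity of $\hat d$ and $d$ from §2.

For $\Theta_\beta$, $\overline\Theta_\beta$ and $\underline\Theta_\beta$, apply Proposition 2 with $A=\{\beta\}$, $[\beta,\beta_+]$ and $[\beta_-,\beta]$ respectively.

For the images under $\gamma$, the case $\beta=1$ is trivial because $d_1=2$. So let $\beta<1$.

* For $\gamma(\Theta_\beta)$, use Lemma 3(i) and $A=\{\beta\}$.
* For $\gamma(\overline\Theta_\beta)$ with $\beta\ge\beta_*$, we have $\kappa\ne8$ and hence $\beta_+<1$. Use Lemma 3(i) and $A=[\beta,\beta_+]$.
* For $\gamma(\underline\Theta^*_\beta)$, use Lemma 3(ii) and $A=[\beta_-,\min\{b,\beta_+\}]$, and let $b\downarrow\beta$. ∎

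## 4. An estimate at one scale

**Lemma 4.** *There is $C_0=C_0(\kappa)$ with the following property. Let $n\ge1$, $\beta_-\le b\le1-1/n$ and $4^n/2\le T\le4^n$. Then with probability at least $2^{-\rho(b)n-C_0\sqrt n}$,*
$$h\big(f_T(i),2^ni\big)\le C_0\sqrt n\qquad\text{and}\qquad\big|\log_2|f_T'(i)|-bn\big|\le C_0\sqrt n .$$

*Proof.* Take $r=r(b)$ and $c=\kappa/(4+4b)$, so that
$$\kappa r/4=1+\kappa/4-c=1+cb .$$
The numbers $r$, $c$ and $1/c$ are bounded for $b\in[\beta_-,1]$. All constants below therefore depend only on $\kappa$.

Let $d\mathbb Q=M_T\,d\mathbb P$. By Girsanov's theorem, $\tilde N=N-r\langle N\rangle$ is a $\mathbb Q$-martingale on $[0,T]$. From (3),
$$Y_T^2=1+2a\int_0^T\sin^2\theta_t\,dt\le1+2aT,\tag{8}$$
and so $\langle N\rangle_T\le a^{-1}\log Y_T=O(n)$. By Doob's inequality, there is a constant $K$ such that the event
$$\mathcal E=\Big\{\max_{[0,T]}|\tilde N|\le K\sqrt n\Big\}$$
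has $\mathbb Q(\mathcal E)\ge1/2$. We now argue pathwise on $\mathcal E$.

Put $G=\log(|Z|/Y)=-\log\sin\theta\ge0$ and $\Delta=\log D-b\log Y$. By (5) and the differentials preceding it,
$$\tilde N=G+c\Delta,\qquad d\Delta=\big(1-b-2e^{-2G}\big)\,d\log Y .$$
So $\Delta$ is nondecreasing while $G\ge g:=\frac12\log(2n)$. Note that $G_0=0<g$. If $G_t>g$ for some $t\le T$, let $\tau$ be the last time before $t$ at which $G=g$. Then
$$G_t-g=\tilde N_t-\tilde N_\tau-c(\Delta_t-\Delta_\tau)\le2K\sqrt n .$$
Hence $G=O(\sqrt n)$ on $[0,T]$, and therefore $\Delta_T=O(\sqrt n)$. Inserting $\sin\theta=e^{-G}$ in (8) gives
$$Y_T=2^{n+O(\sqrt n)},\qquad|Z_T|=2^{n+O(\sqrt n)},\qquad D_T=2^{bn+O(\sqrt n)} .$$
These imply the two required inequalities for $(Z_T,D_T)$. By (6) and (1), they also give $M_T=2^{\rho(b)n+O(\sqrt n)}$ on $\mathcal E$. Thus
$$\mathbb P(\mathcal E)=\mathbb E_{\mathbb Q}\big[M_T^{-1};\mathcal E\big]\ge2^{-\rho(b)n-O(\sqrt n)}. \qquad ∎$$

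## 5. Lower bounds

### 5.1 The tree

Let $y_n=2^{-n(n+1)/2}$, so that $y_{n-1}=2^ny_n$. The intervals of *generation* $n\ge0$ are the intervals $[s,s+y_n^2]\subset[1,2]$ with $s\in y_n^2\mathbb Z$. Each interval of generation $n-1$ splits into $4^n$ *children* of generation $n$.

Let
$$B_n=\big\{b\in n^{-1}\mathbb Z:\ 2-\rho(b)\ge n^{-1/4},\ 1-b\ge n^{-1/4}\big\}\subset[\beta_-,\beta_+].$$
Then $|B_n|\le2n+1$. Also $\operatorname{dist}(\beta,B_n)\to0$ for every $\beta\in(\beta_-,\beta_+)$, and hence for $\beta=\beta_\pm$ too.

Let $J$ be an interval of generation $n$ with left endpoint $s$, and let $\sigma$ be the left endpoint of its parent. For $b\in B_n$, call $J$ *$b$-good* if it lies in the right half of its parent and
$$h\big(F_{\sigma,s}(iy_n),iy_{n-1}\big)\le C_0\sqrt n,\qquad\big|\log_2|F_{\sigma,s}'(iy_n)|-bn\big|\le C_0\sqrt n .\tag{9}$$
This event belongs to $\mathcal F_s$.

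The number of $b$-good children of an interval $I$ of generation $n-1$ depends only on the increments of $V$ in $I$. By (4) and Lemma 4, its mean $m_n(b)$ does not depend on $I$, and
$$m_n(b)\ge\tfrac12\,2^{(2-\rho(b))n-C_0\sqrt n}\ge\tfrac12\,2^{n^{3/4}-C_0\sqrt n}.\tag{10}$$

Let $k$ be a large integer; how large depends only on $\kappa$. Let $\mathbf b=(b_n)_{n>k}$ be any sequence with $b_n\in B_n$. Declare all intervals of generation $k$ *alive*. An interval of generation $n>k$ is alive if it is $b_n$-good and its parent is alive. A *ray* is a nested sequence $(I_n)_{n\ge k}$ of alive intervals, one from each generation. Its *limit* is the point in $\bigcap_n I_n$. Put
$$u_n=\sum_{j=k+1}^n(1-b_j)\,j,\qquad w_n=\sum_{j=k+1}^n\big(2-\rho(b_j)\big)\,j .$$
Each term is at least $j^{3/4}$, so $n^{3/2}=o(u_n)$.

Unless stated otherwise, implied constants below may depend on $k$ and on the sample path, but not on $n$ or on the ray.

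### 5.2 A measure on rays

**Lemma 5.** *Almost surely there are arbitrarily large $k$ with the following property. For every sequence $\mathbf b$, the compact space of rays carries a nonzero finite measure $\mu$ such that*
$$(\mu\times\mu)\{\text{pairs of rays with }I_n=I_n'\}\le2^{-w_n+O(n^{3/2})}\qquad(n\ge k).$$

*Proof.* First fix $k$ and $\mathbf b$. Write $m_n=m_n(b_n)\ge1$ and $L_n=y_k^{-2}m_{k+1}\cdots m_n$. For $J$ of generation $n\ge k$, let $\xi_J\le4^{n+1}$ be the number of its $b_{n+1}$-good children, and put
$$X_J=\mathbf 1\{J\text{ is alive}\}\,(\xi_J-m_{n+1}).$$
Whether $J$ is alive is known at the left endpoint of $J$, while $\xi_J$ depends only on the increments of $V$ in $J$. So the $X_J$, read from left to right, are martingale differences. In particular they have mean zero and are orthogonal. By induction, the expected number of alive intervals of generation $n$ is $L_n$.

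For $I$ of generation $j\le n$, let $\mu_n(I)$ be the number of alive intervals of generation $n$ inside $I$, divided by $L_n$. Then
$$\mu_{n+1}(I)-\mu_n(I)=L_{n+1}^{-1}\sum_{J\subset I}X_J .$$
Write $\|\nu\|_j^2=\sum_I\nu(I)^2$, the sum being over the intervals of generation $j$. Orthogonality gives
$$\mathbb E\|\mu_{n+1}-\mu_n\|_j^2\le16^{n+1}L_n/L_{n+1}^2\le16^{n+1}/L_n .$$
By Markov's inequality, the bound
$$\|\mu_{n+1}-\mu_n\|_j\le\varepsilon_n:=2^{n^{3/2}}L_n^{-1/2}\tag{11}$$
fails with probability at most $16^{n+1}4^{-n^{3/2}}$.

For given $k$ and $n$, the event (11) is specified by $j$ and $b_{k+1},\dots,b_{n+1}$. There are at most $(n+1)(2n+3)^{n+1}$ choices of these, and
$$\sum_{n\ge k}(n+1)(2n+3)^{n+1}\,16^{n+1}\,4^{-n^{3/2}}\longrightarrow0\qquad(k\to\infty).$$
So almost surely there are arbitrarily large $k$ for which (11) holds for all $\mathbf b$, all $n\ge k$ and all $0\le j\le n$. Fix such a $k$.

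Since $k$ is large, $\varepsilon_k=2^{k^{3/2}}y_k\le1/4$, and (10) gives $\varepsilon_{n+1}\le\varepsilon_n/2$. Hence $\mu(I)=\lim_n\mu_n(I)$ exists for every $I$. Since $\mu_k([1,2])=1$, the case $j=0$ of (11) shows that all the total masses lie in $[\frac12,\frac32]$.

The function $\mu$ is additive over children, and it vanishes on intervals of generation $>k$ that are not alive. It therefore defines a nonzero finite measure on rays. Finally, $\|\mu_n\|_n^2=\mu_n([1,2])/L_n\le\varepsilon_n^2$, so (11) gives $\|\mu\|_n\le3\varepsilon_n$. The quantity to be bounded is $\|\mu\|_n^2$, and $L_n\ge2^{w_n-O(n^{3/2})}$ by (10). ∎

### 5.3 The geometry of rays

**Lemma 6.** *Suppose $b_n\to\beta$. Then the limit of every ray lies in $\Theta_\beta$. If two rays with limits $t,t'$ differ at generation $n\ge k$, then*
$$|t-t'|\ge y_n^2/2,\qquad|\gamma(t)-\gamma(t')|\ge2^{-u_n-O(n^{3/2})}.$$

*Proof.* Let $(I_n)$ be a ray with limit $t$. Let $t_n$ be the left endpoint of $I_n$, and put $\Phi_n=F_{t_{n-1},t_n}$. Thus $f_{t_n}=f_{t_{n-1}}\circ\Phi_n$.

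*The exponent.* The chain rule, (9) and (2) give
$$|f_{t_n}'(iy_n)|=|f_{t_{n-1}}'(iy_{n-1})|\,2^{b_nn+O(\sqrt n)}.$$
Multiplying these relations, we get
$$R_n:=y_n|f_{t_n}'(iy_n)|=2^{-u_n+O(n^{3/2})},\qquad\log_2|f_{t_n}'(iy_n)|=(\beta+o(1))\,n^2/2 .$$
Let $n$ be large and $y\in[y_{n-1},y_{n-2}]$. Then $t-t_n\le y_n^2\le(y/\log y)^2$ and $h(iy,iy_n)=O(n)$. By Lemma 1 and (2),
$$|f_t'(iy)|=|f_{t_n}'(iy_n)|\,2^{O(n)},\qquad|f_t(iy)-f_{t_n}(iy_n)|\le R_n2^{O(n)}\to0 .$$
Since $\log_2(1/y)\sim n^2/2$, the first relation gives $t\in\Theta_\beta$. The second gives $f_{t_n}(iy_n)\to\gamma(t)$.

*The position of $\gamma(t)$.* Let $U_n$ be the closed hyperbolic disc about $iy_n$ of radius $1+C_0\sqrt{n+1}$. For $n>k$ and $z\in U_n$, (2) and (9) give
$$\frac{|\Phi_n(z)-\Phi_n(iy_n)|}{\operatorname{Im}\Phi_n(iy_n)}\le2^{-(1-b_n)n+O(\sqrt n)}\le2^{-n^{3/4}+O(\sqrt n)} .$$
The constants here depend only on $\kappa$, so the right side is at most $1/2$ because $k$ is large. Thus $h(\Phi_n(z),\Phi_n(iy_n))\le1$, and (9) gives $\Phi_n(U_n)\subset U_{n-1}$.

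The compact sets $f_{t_n}(U_n)$ therefore decrease. Since $f_{t_n}(iy_n)\to\gamma(t)$, they all contain $\gamma(t)$. By (2),
$$\operatorname{dist}\big(\gamma(t),\mathbb C\setminus H_{t_n}\big)\ge R_n2^{-O(\sqrt n)}\qquad(n\ge k).\tag{12}$$

*Separation.* Suppose another ray $(I_n')$, with limit $t'$, differs from $(I_n)$ at generation $n$. By symmetry we may assume that $I_n'$ lies to the left of $I_n$, so $t'\le t_n$. Since $I_{n+1}$ lies in the right half of $I_n$, we have $t-t'\ge y_n^2/2$. Since $\gamma(t')\notin H_{t_n}$, (12) gives the second inequality. ∎

### 5.4 Conclusion

Fix a sample path for which Lemmas 1 and 5 hold, and a large $k$ as in Lemma 5. Given any $\beta\in[\beta_-,\beta_+]$, choose $b_n\in B_n$ with $b_n\to\beta$.

The limits of the rays form a nonempty compact set $\mathcal C$, and $\mathcal C\subset\Theta_\beta$ by Lemma 6. Push $\mu$ forward to $\mathcal C$ and to $\gamma(\mathcal C)$. By Lemma 5, pairs of identical rays have $\mu\times\mu$ measure zero. Sort the other pairs by the first generation at which they differ. Lemmas 5 and 6 then give, for $p>0$,
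$$\iint\frac{d\mu\,d\mu}{|t-t'|^p}\le\sum_{n\ge k}2^{pn^2-w_n+O(n^{3/2})},\qquad\iint\frac{d\mu\,d\mu}{|\gamma(t)-\gamma(t')|^p}\le\sum_{n\ge k}2^{pu_n-w_n+O(n^{3/2})}.$$

We have $w_n/n^2\to\hat d_\beta$. The Stolz–Cesàro theorem gives $w_n/u_n\to\lim d_{b_n}=d_\beta$, including when $\kappa=8$ and $\beta=1$. Recall also that $n^{3/2}=o(u_n)$. So the first series converges for $p<\hat d_\beta$, and the second converges for $p<d_\beta$. Frostman's criterion yields
$$\dim\Theta_\beta\ge\hat d_\beta,\qquad\dim\gamma(\Theta_\beta)\ge d_\beta .$$
Together with §3, this proves (a).

The lower bounds in (b) and (c) follow by inclusion. Indeed $\Theta_\beta\subset\overline\Theta_\beta\cap\underline\Theta_\beta$, and $\Theta_\beta\subset\underline\Theta_\beta^*$ for $\beta<1$ by Lemma 3(i). In the remaining case $\kappa=8$, $\beta=1$, the set $\underline\Theta_1^*$ contains $\Theta_b$ for every $b<1$, and $d_b\to2$ as $b\uparrow1$.

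None of the null sets discarded depends on $\beta$, so the Theorem is proved. ∎

**Remark.** If $\kappa\ne8$, Proposition 2 and Lemma 3(i) show that $\Lambda^*(t)\neq\emptyset$ for every $t\in(0,2]$. Proposition 2 with $A=[\beta_-,\beta_+]$, together with (a), then gives Beffara's theorem:
$$\dim\gamma(0,2]=d_{\beta_*}=\min\{2,1+\kappa/8\}.$$
For $\kappa=8$ this follows from (a) alone.
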